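# Disjoint perfect matchings in highly edge-connected regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen conjectured that, for large $r$, every $r$-edge-connected $r$-regular graph of even order has two disjoint perfect matchings. We prove an approximate form of this conjecture. If the graph has $n$ vertices and its even cuts have at least $(1+\varepsilon)r$ edges, then it has $\Omega(\varepsilon^2r/\log n)$ pairwise disjoint perfect matchings. In the other direction, we prove the conjecture $m(2l,r)\le l-1$ of Ma, Mattiolo, Steffen and Wolf for all $r\ge(l+1)(2l-3)$.

## 1. Introduction

Graphs may have parallel edges but no loops. Let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. For $\emptyset\ne X\ne V$, the cut $\delta(X)$ is *odd* or *even* according to the parity of $|X|$. An *$r$-graph* is an $r$-regular graph of even order whose odd cuts have at least $r$ edges. Let $m(t,r)$ be the largest $s$ such that every $t$-edge-connected $r$-graph has $s$ pairwise disjoint perfect matchings.

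**Previous results.** Every $r$-graph has a perfect matching [13]. For every $r\ge4$, Rizzi [12] constructed $r$-graphs in which any two perfect matchings intersect. His graphs have even cuts of size 4, which raises the question of whether high edge-connectivity forces disjoint perfect matchings. Thomassen [14] conjectured that $m(r,r)\ge2$ for large $r$.

The known bounds on $m(t,r)$ are upper bounds. For even $r\ge4$ we have $m(r,r)\le r-3$ [9, 11]. Ma, Mattiolo, Steffen and Wolf [10] proved that $m(2l,r)\le3l-6$ for $l\ge3$ and $r\ge2l$, and conjectured that $m(2l,r)\le l-1$. The positive results I know for large $r$ need assumptions of another kind, such as bipartiteness, linear degree in a simple graph [2, 3], or a spectral gap [1, 4].

**New results.** Our main theorem obtains many disjoint perfect matchings from edge-connectivity. In an $r$-regular graph the minimum odd cut cannot exceed $r$, so connectivity above $r$ can be asked only of the even cuts.

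**Theorem A.** *There is an absolute constant $c>0$ with the following property. Let $0<\varepsilon\le1$, and let $G$ be an $r$-graph on $n\ge4$ vertices in which every even cut has at least $(1+\varepsilon)r$ edges. Then $G$ has at least $\lfloor c\varepsilon^2r/\log n\rfloor$ pairwise disjoint perfect matchings.*

In particular, two disjoint perfect matchings exist once the even cuts have $r+C\sqrt{r\log n}$ edges, for an absolute constant $C$. Thomassen's hypothesis is that they have $r$ edges. For fixed $\varepsilon$, Theorem A applies to graphs of order exponential in $r$, and it allows nested nontrivial odd cuts of size $r,r+2,\dots$.

**Theorem B.** *Let $l\ge3$, $r\ge4l-6$ and $p=\lfloor r/(2l-3)\rfloor$. Then*
$$m(2l,r)\le l-1+\Big\lfloor\frac{l-1}{p-1}\Big\rfloor .$$
*In particular, $m(2l,r)\le l-1$ whenever $r\ge(l+1)(2l-3)$.*

Neither conjecture is settled completely. Theorem A needs the surplus on even cuts and loses a factor $\log n$. Theorem B leaves finitely many values of $r$ open for each $l$.

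**Method.** In a highly connected regular bipartite graph, one can colour the edges independently and check Hall's condition by counting cuts, following Karger [7] and Goel, Kapralov and Khanna [5]. Haqi and Oveis Gharan [6, §1.2] outline a similar sampling argument using Tutte's condition. Independent sampling cannot prove Theorem A, however. Section 6 gives graphs of order $O(r^3)$ that satisfy its hypothesis, but in which a random half of the edges is very unlikely to contain a perfect matching.

We instead partition the edges into *strands* that respect the near-minimum odd cuts (Section 3). A strand may be long, but it has few edges at each level of the hierarchy of these cuts. We colour the strands independently (Section 4). We then verify Tutte's condition by an induction in which the sampling errors do not accumulate (Section 5).

## 2. Near-minimum odd cuts

In Sections 2–5, $G=(V,E)$ is as in Theorem A. Replacing $\varepsilon$ by $\varepsilon/10$, we assume $\varepsilon\le1/10$. Put
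$$\theta=\varepsilon/2000,\qquad \eta=\theta/100 .$$
Fix a vertex $z$ and let $R=V\setminus\{z\}$. Let $\mathcal L$ be the family of odd sets $X\subseteq R$ with $d(X)\le(1+\theta)r$. It contains $R$ and all singletons in $R$.

The family $\mathcal L$ is laminar. Indeed, suppose $X,Y\in\mathcal L$ intersect and neither contains the other. Then one of the pairs $\{X\cap Y,X\cup Y\}$ and $\{X\setminus Y,Y\setminus X\}$ consists of two nonempty proper even sets. The standard uncrossing inequalities give $d(X)+d(Y)\ge2(1+\varepsilon)r$, a contradiction.

We view $\mathcal L$ as a tree with root $R$. Each non-singleton $P\in\mathcal L$ is partitioned by its children, and their number is odd. Let $G_P$ be obtained from $G[P]$ by contracting each child and deleting loops. If $P$ is split into nonempty sets $Y,Y'$, one of them is even, so $d(Y)+d(Y')-d(P)\ge r$. Hence **$G_P$ is $r/2$-edge-connected**.

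## 3. Strands

Functions on a finite set are extended to its subsets by summation.

### 3.1 A decomposition lemma

A *system* consists of a rooted tree and a finite set of *elements*, as follows.

- Each node is *plain* or *signed*, and the leaves are plain. Each child $C$ of a signed node has a sign $\tau(C)=\pm1$.
- An element is either an *edge*, with one end or two distinct ends among the leaves, or a *token*, placed at a plain node.

The word "below" allows equality. Let $d_X$ be the indicator function of the edges with exactly one end below the node $X$. Define
$$a_X=\begin{cases}d_X-2\cdot\mathbf 1_{\text{tokens at }X}&\text{if $X$ is plain},\\[2pt] \sum_{C\text{ child of }X}\tau(C)\,a_C&\text{if $X$ is signed},\end{cases}\qquad q_X=\frac{d_X-a_X}2 .$$
The function $q_X$ is integer-valued. A set $F$ of elements is *feasible* if $q_X(F)\ge0$ for every node $X$.

**Lemma 1.** *Every feasible set $F$ can be partitioned into blocks $B$ such that:*

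1. *$q_X(B)\in\{0,1\}$ for every node $X$;*
2. *$d_X(B)\le1$ if $X$ is the root or a leaf;*
3. *$\sum_C d_C(B)\le4$ and $\sum_C|a_C(B)|\le4$, where $C$ ranges over the children of any one node.*

*Proof.* We use induction on the number of nodes plus $|F|$. If the tree has one node, take singleton blocks.

**Case 1: some node $X$, neither a leaf nor the root, is plain or has $q_X(F)=0$.**

We form two smaller systems. The *inner* system is the subtree at $X$. Its elements are the tokens strictly below $X$ and the edges with an end below $X$, with any other end forgotten. In the *outer* system, this subtree is contracted to a leaf. Tokens strictly below $X$ and edges with two ends below $X$ are removed from it.

In the inner system, $F$ is feasible and $q_X(F)=0$. By induction it has a partition, and every inner block has $q_X=0$. For any set whose inner part has $q_X=0$, contraction preserves the value of $a_X$, and hence the values at all outer nodes. So $F$ is also feasible in the outer system, and we partition it there.

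By (2), every inner or outer block has at most one edge counted by $d_X$. For each such edge, merge the two blocks containing it. Each resulting block restricts, in each system, to a single block or to the empty set. Thus (1)–(3) are inherited.

**Case 2: the root is plain.**

For each child $C$ of the root, apply induction to the subtree at $C$, with the tokens below $C$ and the edges having an end below $C$. For every edge $e$ with ends below two different children, merge the two blocks containing $e$ into a block $B_e$. We call this the *cell construction*.

By (2), each resulting block has at most one edge counted by any of the $d_C$. For the two children that $e$ joins we have $d_C(B_e)=1$ and $a_C(B_e)=\pm1$. For all other children both values are zero. These blocks, together with singleton blocks for the tokens at the root, satisfy (1)–(3).

**Case 3: neither case applies.**

Now all non-leaves are signed, and $q_X(F)\ge1$ at every non-leaf other than the root. At a leaf $X$, every element has $q_X\ge0$. Any set of at most two elements satisfies (3). It therefore suffices to find one or two elements forming a block that satisfies (1) and (2) and has $q_{\rm root}=0$. Removing this block leaves a feasible set.

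Let $s(X)$ be the product of the signs on the path from the root to $X$, with $s({\rm root})=1$. Give an edge-end at a leaf $L$ the sign $s(L)$. Regard a token at $L$ as having two ends at $L$, both of sign $-s(L)$. For every element $e$,
$$q_X(e)=\#\{\text{ends of $e$ below $X$ of sign $-s(X)$}\}-\mathbf 1[\text{$e$ has two ends below $X$}].$$

An edge with two ends of opposite signs is a suitable block by itself, and so is a one-ended edge of sign $+1$. Assume that $F$ contains neither. If $q_X(e)\ge0$ for all $X$ and all $e\in F$, partition $F$ into singletons.

Otherwise choose $X$ as deep as possible such that $q_X(g)=-1$ for some $g\in F$. Then $g$ has two ends below $X$, both of sign $s(X)$. By feasibility, some $h\in F$ has $q_X(h)=1$. This element has an end below $X$, and all its ends have sign $-s(X)$. Put $B=\{g,h\}$ and consider any node $Y$.

- If $Y$ is strictly below $X$, then $q_Y(g),q_Y(h)\ge0$. Only one of $g,h$ has ends of sign $-s(Y)$, so $q_Y(B)\le1$.
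- If $Y$ is incomparable with $X$, at most one end of $B$ lies below $Y$, so $q_Y(B)\in\{0,1\}$.
- If $X$ is below $Y$ and $h$ has two ends below $Y$, then $q_Y(B)=0$.
- If $X$ is below $Y$ and $h$ has just one end below $Y$, then $d_Y(B)=1$ and $a_Y(B)=s(X)s(Y)$, so $q_Y(B)\in\{0,1\}$.

If the last case occurs at the root, then $h$ is one-ended and so has sign $-1$. Then $s(X)=1$, and again $q_{\rm root}(B)=0$. Finally, (2) holds at the root because $g$ has two ends. It holds at the leaves because $g$ and $h$ have opposite signs. ∎

### 3.2 The strands of $G$

From now on, $d_U$ denotes the indicator function of $\delta(U)$, taken to be zero on non-edges. Given functions $a_X$ for $X\in\mathcal L$ and a non-singleton $P\in\mathcal L$, a *$P$-vector* is a function
$$b=\sum_{C\text{ child of }P}\lambda_Ca_C-\lambda_Pa_P,\qquad\text{with all coefficients in }\{-1,0,1\}.$$

**Proposition 2.** *There are a finite set $\Omega\supseteq E$, functions $a_X:\Omega\to\mathbb Z$ for $X\in\mathcal L$, and a partition of $\Omega$ into strands, such that the following hold for every $X\in\mathcal L$, every non-singleton $P\in\mathcal L$ and every $P$-vector $b$.*

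- **(S1)** *$a_X(\Omega)=r$, and $a_X(B)\le d_X(B)$ for every strand $B$. If $X$ is a singleton, then $a_X=d_X$.*
- **(S2)** *For every strand $B$, $\sum_{C\text{ child of }P}d_C(B)\le4$ and $|b(B)|\le8$.*
- **(S3)** *The sum $\Lambda(b)=\sum_B|b(B)|$ over all strands is zero or at least $r/10$.*
- **(S4)** *$G_P$ has a $2r/5$-edge-connected spanning subgraph whose edges $e$ lie in distinct strands $B_e$. Moreover, $a_C(B_e)=\pm1$ for the two children $C$ joined by $e$, $a_C(B_e)=0$ for the other children, and $a_P(B_e)=0$.*

*Proof.* We make the tree $\mathcal L$ into a system, regarding the edges at $z$ as one-ended. We process the non-singletons from the bottom up and maintain a set $F$ of active elements, initially $E$. Throughout, $q_X(F)\ge0$ for all singletons and all processed sets $X$.

To process $P$, apply Lemma 1 to the active elements in the subtree of each child and perform the cell construction. This gives a block $B_e$ for every edge $e$ of $G_P$. Given signs $\tau$ on the children, call $e$ *consistent* if $\sum_C\tau(C)a_C(B_e)=0$.

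- Suppose there are signs with $\sum_C\tau(C)=1$ for which at most $r/10$ edges are inconsistent. Make $P$ signed, using these signs. For every consistent $e$, declare $B_e$ a strand and remove it from $F$.
- Otherwise make $P$ plain, and add $(d(P)-r)/2$ active tokens at $P$. This number is a nonnegative integer because $P$ is odd. For every edge $e$ of $G_P$, declare $B_e$ a strand and remove it from $F$.

In both cases the total of $a_P$ over all elements, active or not, is $r$. A strand removed at $P$ has $d_Y=a_Y=0$ for $Y=P$. The same then holds for every ancestor $Y$ of $P$, however it is processed, and for every $Y$ disjoint from $P$. Hence $q_P(F)=(d(P)-r)/2\ge0$. Feasibility strictly below $P$ is preserved because we remove whole blocks.

After processing $R$, partition the remaining active elements into strands by Lemma 1. Let $\Omega$ consist of all edges and tokens. Every strand satisfies (1) and (3) of Lemma 1, which gives (S1) and (S2). The edges $e$ whose blocks $B_e$ were removed at $P$ give (S4).

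It remains to prove (S3). Suppose $P$ is signed. If $\lambda_C\tau(C)$ is constant over the children, then $b$ is an integer multiple of $a_P$, and (S3) follows from $a_P(\Omega)=r$. Otherwise at least $2r/5$ consistent edges $e$ join children with different values of $\lambda_C\tau(C)$. Each has $b(B_e)\ne0$.

Suppose $P$ is plain. If all $\lambda_C$ vanish, then $b$ is again an integer multiple of $a_P$. If some but not all vanish, at least $r/2$ edges have $b(B_e)\ne0$. Finally, suppose that all $\lambda_C$ are $\pm1$ and at most $r/10$ edges have $b(B_e)\ne0$. Since $P$ was made plain, the odd number $\sum_C\lambda_C$ is not $\pm1$. Thus $|b(\Omega)|\ge2r$. ∎

## 4. Colouring the strands

Let $k=\lfloor c_0\varepsilon^2r/\log n\rfloor$, where $c_0$ is a sufficiently small absolute constant. We may assume $k\ge1$, so $r$ is large. Give each strand one of $k$ colours, uniformly and independently.

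For a fixed colour and a function $f$ on $\Omega$, write
$$w(f)=\frac kr\sum_Bf(B),\qquad \|f\|=\frac kr\sum_B|f(B)|,$$
where both sums run over the strands of that colour. Call the colour *good* if the following hold for every non-singleton $P\in\mathcal L$.

- **(W1)** For every union $U$ of children of $P$, $\ |w(d_U)-d(U)/r|\le\eta\,d(U)/r$.
- **(W2)** For every $P$-vector $b$, $\ |w(b)-b(\Omega)/r|\le\eta\|b\|$. Moreover, $\|b\|\ge1/20$ unless $b$ vanishes on every strand.

**Lemma 3.** *Each colour is good with probability at least $1/2$.*

*Proof.* Suppose $|f(B)|\le8$ for all strands, and let $\Lambda(f)$ be the sum of $|f(B)|$ over all strands. Bernstein's inequality gives
$$\Pr\Big[\Big|w(f)-\frac{f(\Omega)}r\Big|>\frac{\eta\Lambda(f)}{2r}\Big]\le2\exp\big(-c_1\eta^2\Lambda(f)/k\big)$$
for an absolute constant $c_1>0$. By (S2), we can apply this to the strand values $d_U(B)$, $b(B)$ and $|b(B)|$. If none of these deviations occurs, then $\|b\|\ge\Lambda(b)/(2r)$, and (S3) shows that the colour is good.

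We count the events by packing trees, as in Karger [8]. By the Nash-Williams–Tutte theorem, the subgraph in (S4) has $\lfloor r/5\rfloor\ge r/10$ edge-disjoint spanning trees. Let $\alpha\ge1$ be an integer. If $\Lambda(b)\le\alpha r$, then at least half of these trees contain at most $20\alpha$ edges with $b(B_e)\ne0$.

Given such a tree, $b$ is determined by those edges, one coefficient in each component left by deleting them, and $\lambda_P$. So there are at most $2n^{20\alpha}3^{20\alpha+2}\le n^{50\alpha}$ such $P$-vectors. The same argument bounds the number of unions $U$ with $d(U)\le\alpha r$.

Every nontrivial event has $\Lambda\ge r/10$, so $\lceil\Lambda/r\rceil\le10\Lambda/r$. There are at most $n$ choices of $P$. The total failure probability is therefore at most
$$n\sum_{\alpha\ge1}6n^{50\alpha}\exp\big(-c_1\eta^2\alpha r/(10k)\big),$$
which is at most $1/2$ when $c_0$ is small enough. ∎

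Some colouring thus has at least $k/2$ good colours. To prove Theorem A, it remains to show that every good colour contains a perfect matching.

## 5. A good colour contains a perfect matching

Fix a good colour, and let $H$ be the spanning subgraph formed by its edges. Give each edge of $H$ weight $k/r$ and all other edges weight zero. Write $w(A)$ for the weight of an edge set $A$, and $w(U,U')$ for the weight of the edges between $U$ and $U'$. Put
$$\partial(U)=w(\delta(U)),\qquad\beta=\tfrac12-\tfrac\varepsilon4 .$$

### 5.1 Cut estimates

For $X\in\mathcal L$ we have
$$\partial(X)\le1+1.1\theta,\qquad 0\le w(d_X-a_X)\le2\theta. \tag{1}$$
The first bound follows from (W1). For the second, (S1) gives $\|a_X\|\le2\partial(X)-w(a_X)$, and then (W2) gives $w(a_X)\ge1-3\eta$.

If $U$ is a nonempty union of children of $P$, then (W1) gives
$$\partial(U)\ge\begin{cases}1-\eta&\text{always},\\1+0.9\theta&\text{if $U$ is odd and }U\notin\mathcal L,\\1+0.9\varepsilon&\text{if $U$ is even}.\end{cases}\tag{2}$$

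Call $U$ *narrow* if it is odd, $U\ne P$, and $\partial(U)\le1+\varepsilon/10$. Every child is narrow. If $U$ is narrow and $C$ is a child outside $U$, then $U\cup C$ and $P\setminus U$ are even. Applying (2) to these two sets gives
$$w(U,C)\le\beta-\varepsilon/10,\qquad w(U,V\setminus P)\le\beta-\varepsilon/10. \tag{3}$$

### 5.2 The invariant

Fix an arbitrary set $S\subseteq V$. The *parts* of $X\in\mathcal L$ are the vertex sets of the components of $H[X\setminus S]$. For a part $K$ of $X$, put $\operatorname{out}(K)=w(K,V\setminus X)$. Call $K$ *heavy* if $K\ne X$ and $\operatorname{out}(K)>\beta$. Let
$$D(X)=\#\{\text{odd parts of }X\}-|S\cap X|.$$
This integer is odd. Let $\lambda_X=\pm1$ be its sign.

For $e\in\delta(X)$, set $\ell_X(e)=1$ if the end of $e$ in $X$ lies in an odd part, and $\ell_X(e)=-1$ otherwise. Set $\ell_X=0$ on the rest of $\Omega$. Let $\omega(X)$ be the weight of the edges with $\ell_X=1$. Define
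$$u_X=\ell_X-\lambda_Xa_X,\qquad \sigma(X)=w(u_X)+\lambda_X-D(X),\qquad \nu(X)=\tfrac12\big(\|u_X\|-w(u_X)\big).$$
Thus $\nu(X)$ is the weight of the negative part of $u_X$, computed strand by strand.

If $D(X)\ge1$, then $u_X=(d_X-a_X)-(d_X-\ell_X)$. If $D(X)\le-1$, then $u_X=(d_X+\ell_X)-(d_X-a_X)$. Every bracket is nonnegative on strands. So (1) gives
$$\begin{aligned}
D(X)\ge1:&\quad \sigma(X)\le2\theta-2\big(\partial(X)-\omega(X)\big)-\big(D(X)-1\big),\\
D(X)\le-1:&\quad \sigma(X)\ge2\omega(X)-2\theta .
\end{aligned}\tag{4}$$
In the first case the positive part of $u_X$ has weight at most $2\theta$. In the second case the negative part does. Hence, in both cases,
$$\|u_X\|\le\min\{3,\ |\sigma(X)|+4\theta\},\qquad\text{and}\qquad\sigma(X)\ge0\ \Longrightarrow\ \nu(X)\le2\theta. \tag{5}$$

**Lemma 4.** *For every $X\in\mathcal L$:*

- **(a)** *$D(X)\le1$.*
- **(b)** *If $D(X)=1$, then $X$ has no heavy part.*
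- **(c)** *If $X$ has no heavy part, then $\sigma(X)\ge\nu(X)/10$.*

*Proof of Theorem A from Lemma 4.* Suppose $H$ has no perfect matching. By Tutte's theorem and parity, there is a set $S$ such that $H-S$ has at least $|S|+2$ odd components. If $z\in S$, then $D(R)\ge3$, contrary to (a).

So $z\notin S$, and $D(R)\ge1$. By (a), equality holds. This forces the component of $H-S$ containing $z$ to be odd, and to leave only even components when $z$ is deleted. Hence $\omega(R)=0$, and (4) gives $\sigma(R)<0$. This contradicts (b) and (c). ∎

### 5.3 Proof of Lemma 4

We use induction up the tree. For a singleton, $u_X=0$ and $D(X)=\lambda_X$, so the lemma holds. It also holds if $X$ is itself a part, since then $D(X)=1$ and $u_X=d_X-a_X$ is nonnegative on strands. Now let $P$ be neither of these, and assume the lemma for its children.

Call the parts of the children *fragments*. For a fragment, $\operatorname{out}$ and "heavy" refer to its own child. A child is *exceptional* if it has a heavy fragment. By induction, exceptional children have $D\le-1$.

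Every part $T$ of $P$ is a union of fragments. Call $T$ *compound* if it contains at least two odd fragments. For compound $T$ we use the following notation.

- $U_T$ is the union of the children that are themselves fragments and lie in $T$. These children are *absorbed*.
- $\mathcal K_T$ is the set of the other odd fragments in $T$, and $j_T=|\mathcal K_T|$.
- $\pi_T\in\{0,1\}$ is the parity of $|T|$.
- $s_T=\partial(U_T)+j_T$. By (2), $s_T\ge1-\eta$.

A compound part is *narrow* if $j_T=0$ and $U_T$ is narrow, and *wide* otherwise. Let $Z_0$ and $Z_1$ be the sums of $s_T$ over the narrow and the wide parts, respectively. A child that is neither absorbed nor exceptional is *ordinary*.

**Step 1: an identity.** Put $y=\ell_P-\sum_C\ell_C$, summing over all children. On the edges of $H$, this function takes values in $\{-2,0,2\}$. It equals $-2$ exactly on

- edges joining odd fragments of different children, and
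- edges leaving $P$ from an odd fragment that lies in an even part of $P$.

In both cases the part $T$ of $P$ involved is compound. Let $A_T$ be the set of these edges belonging to $T$. Let $Y$ be twice the weight of the edges with $y=2$.

Define the $P$-vector $b$ and its sampling error $\Delta$ by
$$b=\sum_{C\text{ not absorbed}}\lambda_Ca_C-\lambda_Pa_P,\qquad\Delta=w(b)-b(\Omega)/r .$$
For every $X\in\mathcal L$ we have $\sigma(X)=w(\ell_X)-D(X)-\lambda_X(w(a_X)-1)$. An absorbed child has $w(\ell_C)-D(C)=\partial(C)-1$. Also, $\sum_CD(C)-D(P)$ is the sum, over compound $T$, of the number of odd fragments in $T$ minus $\pi_T$. Together these facts give
$$\sigma(P)=\sum_{C\text{ not absorbed}}\sigma(C)+Y+\sum_{T\text{ compound}}g_T+\Delta, \tag{6}$$
where
$$g_T=j_T-\pi_T+\sum_{C\subseteq U_T}\partial(C)-2w(A_T).$$

**Step 2: compound parts.** Put
$$g'_T=g_T+2\sum_{K\in\mathcal K_T}\max\{\operatorname{out}(K)-\beta,\,0\}.$$
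We claim that
$$g'_T\ge\begin{cases}\theta s_T/2&\text{if $T$ is narrow},\\ \varepsilon s_T/20-\varepsilon/9&\text{if $T$ is even and heavy},\\ \varepsilon s_T/20&\text{otherwise}.\end{cases}\tag{7}$$

We drop the subscript $T$. Subtracting from $\sum_{C\subseteq U}\partial(C)$ twice the weight of the edges between different children in $U$ leaves $\partial(U)$. Every other edge of $A$ either leaves a child from a fragment in $\mathcal K$, or leaves $P$ from $U$ with $T$ even. Since $1-2\beta=\varepsilon/2$, it follows that
$$g'\ge\partial(U)-\pi-2(1-\pi)\,w(U,V\setminus P)+j\varepsilon/2 .$$
Note that $U\ne P$, because $P$ is not a part. There are five cases.

- *$U=\emptyset$ and $T$ is even.* Then $g'\ge j\varepsilon/2$.
- *$U=\emptyset$ and $T$ is odd.* Then $j\ge3$, and both ends of every edge of $A$ lie in members of $\mathcal K$. So $2w(A)\le\sum_K\operatorname{out}(K)$, and $g'\ge j-1-j\beta\ge j/6$.
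- *$T$ is odd and $j=0$.* Then $g'\ge\partial(U)-1$. The set $U$ contains at least three children, so $U\notin\mathcal L$, and (2) gives $g'\ge0.9\theta$. This proves (7) if $U$ is narrow. Otherwise $\partial(U)>1+\varepsilon/10$, and $g'\ge\varepsilon\,\partial(U)/20$.
- *$U\ne\emptyset$, and $T$ is either odd with $j\ge1$, or even and not heavy.* Then $g'\ge\partial(U)-1+\max\{j,1\}\varepsilon/2$. Since $\partial(U)\ge1-\eta$, this is at least $\varepsilon s/20$.
- *$U\ne\emptyset$, and $T$ is even and heavy.* The quantity $\partial(U)-2w(U,V\setminus P)$ is at least $\partial(U)-2.01$. It also equals $\partial(P\setminus U)-\partial(P)$, which is at least $-2\theta$. Averaging these bounds with weights $\varepsilon/20$ and $1-\varepsilon/20$ gives (7).

**Step 3: exceptional children.** The amounts $g'_T-g_T$ come from heavy odd fragments. We subtract each contribution from $\sigma(C)$, where $C$ is the child containing the fragment. By (4), a child with a heavy odd fragment retains at least $2\beta-2\theta\ge\theta$.

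Let $m$ be the number of the remaining exceptional children. Each such child $C$ has $\sigma(C)\ge-2\theta$ and has a heavy even fragment $K_C$. We claim that
$$m\le11Y/\varepsilon+7Z_1. \tag{8}$$

Let $T$ be the part of $P$ containing $K_C$. An edge of $H$ leaving $C$ from $K_C$ has $y=2$ unless it goes to an odd fragment of $T$, or it leaves $P$ and $T$ is even. Call edges of these last two kinds *neutral*.

Suppose $T$ is not wide. Then either $T$ has no odd fragment, or $T$ is odd and its odd fragments lie in one narrow set, namely a child or $U_T$. If that set is $C$ itself, there are no neutral edges. In every other case, (3) bounds their weight by $\beta-\varepsilon/10$. So the edges at $K_C$ with $y=2$ have weight at least $\varepsilon/10$. Each edge is counted for at most two children, so there are at most $10Y/\varepsilon$ children of this kind.

For a fixed wide $T$, the neutral edges at all the fragments $K_C\subseteq T$ have total weight at most
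$$\partial(U_T)+1.01j_T+\partial(P)\le3s_T .$$
So at most $(Y+3Z_1)/\beta$ children have $K_C$ in a wide part. This proves (8).

By (8), $3\theta m\le Y/2+\varepsilon Z_1/40$. Let $N$ be the total number of exceptional children, and put
$$\Gamma=\sum_{C\text{ ordinary}}\sigma(C)+\frac Y2+\theta N+\frac\theta2Z_0+\frac\varepsilon{40}Z_1 .$$
Every term is nonnegative, using (c) for the ordinary children. Let $h=1$ if $P$ has a heavy even part, and $h=0$ otherwise. By (1), $P$ has at most two heavy parts, and $2\varepsilon/9<1/40$. Hence (6)–(8) give
$$\sigma(P)\ge\Gamma+\Delta-h/40. \tag{9}$$

**Step 4: the sampling error.** From the definitions,
$$b=u_P-\sum_{C\text{ not absorbed}}u_C-f,\qquad\text{where } f=y+\sum_{C\text{ absorbed}}d_C. \tag{10}$$
The function $f$ vanishes on the edges of $H$ between two absorbed children. The other edges of $A_T$ have weight at most $\partial(U_T)+1.01j_T$. Hence $\|f\|\le Y+4(Z_0+Z_1)$.

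For an ordinary child, (a) and (c) give
$$\|u_C\|=w(u_C)+2\nu(C)\le21\sigma(C).$$
For an exceptional child, $\|u_C\|\le3$. Therefore
$$\|b\|\le\|u_P\|+21\sum_{C\text{ ordinary}}\sigma(C)+3N+Y+4(Z_0+Z_1)\le3+8\Gamma/\theta. \tag{11}$$
By (W2), $|\Delta|\le0.03\theta+0.08\Gamma$. Substituting this into (9) gives
$$\sigma(P)\ge0.9\Gamma-0.03\theta-h/40. \tag{12}$$

**Step 5: the three assertions.**

*Proof of (a).* If $D(P)\ge3$, then (4) gives $\sigma(P)\le2\theta-2$, contradicting (12).

*Proof of (b).* Let $D(P)=1$. A heavy even part would give $\sigma(P)\le2\theta-2\beta$ by (4), again contradicting (12). So $h=0$. Since $\sigma(P)\le2\theta$, (12) gives $\Gamma\le3\theta$. It follows that $Y\le6\theta$ and that there is no wide part.

Let $T$ be an odd part of $P$. Its odd fragments lie in one narrow set, and the edges leaving $P$ from its even fragments have $y=2$. By (3),
$$\operatorname{out}(T)\le\beta-\varepsilon/10+3\theta\le\beta .$$
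So $P$ has no heavy part.

*Proof of (c).* Here $h=0$. If $\Gamma\ge0.4\theta$, then (12) gives $\sigma(P)\ge0.33\theta$. By (5), $\nu(P)\le2\theta$, and (c) follows.

Suppose instead that $\Gamma<0.4\theta$. Then there are no compound parts and all children are ordinary. In particular, $y\ge0$ on the edges of $H$, and (6) becomes
$$\sigma(P)=\sum_C\sigma(C)+Y+\Delta .$$
Thus $|\sigma(P)|\le2\Gamma+|\Delta|\le\theta$, and $\|u_P\|\le5\theta$ by (5). The first inequality in (11) now gives $\|b\|\le5\theta+21\Gamma<1/20$.

By (W2), $b$ vanishes on every strand, so $\Delta=0$. By (10), $u_P=\sum_Cu_C+y$ on strands. Since $y\ge0$ on $H$, we conclude that
$$\nu(P)\le\sum_C\nu(C)\le10\sum_C\sigma(C)\le10\sigma(P).$$
This proves Lemma 4 and completes the proof of Theorem A. ∎

## 6. Independent sampling fails

**Proposition 5.** *For every $r\ge8$ there is an $r$-graph on $O(r^3)$ vertices, with all even cuts of size at least $3r/2$, that has the following property. If each edge is kept independently with probability at most $1/2$, then a perfect matching survives with probability at most $r2^{-r}$.*

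*Proof.* Take $K_{r,r}$ with sides $\{a_i\}$ and $\{b_i\}$, and replace the edges $a_1b_1,a_2b_2$ by $a_1a_2,b_1b_2$. In the resulting graph $J$, every cut with at least two vertices on each side has at least $2r-4\ge3r/2$ edges.

To *insert $J$ at a vertex $v$ along an incident edge $e$*, delete $v$ and $a_1$ and join their loose edges in pairs, pairing $e$ with $a_1a_2$. This preserves the property that all cuts have size at least $r$ and all even cuts have size at least $3r/2$. Indeed, put $C=V(J)\setminus\{a_1\}$. A cut $\delta(X)$ either corresponds to a cut of one of the two original graphs, or both $\delta(X\cap C)$ and $\delta(X\cup C)$ do. In the latter case use
$$d(X)\ge d(X\cap C)+d(X\cup C)-r,$$
and note that one of $X\cap C$ and $X\cup C$ is even if $X$ is.

Start with $K_{r,r}$ and a vertex $z$. At each neighbour $v$ of $z$, insert $J$ along $zv$. Then insert a new copy at the vertex $b_1$ of the previous copy, along $b_1b_2$. Continue until each of the $r$ chains has $r$ copies.

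The chains are odd sets whose neighbours lie in a set of $r$ vertices. So a perfect matching leaves each chain exactly once. Consider the chain matched to $z$. In its first copy, $a_2$ is matched to $z$, so $b_3,\dots,b_r$ must be matched to $a_3,\dots,a_r$. Hence the edge corresponding to $b_1b_2$ is used, and it is the only matching edge leaving the rest of the chain. The argument now repeats in the next copy.

Every perfect matching therefore contains one of $r$ fixed sets of $r$ edges. The union bound completes the proof. ∎

## 7. Proof of Theorem B

Fix $l\ge3$ and $r\ge4l-6$. The Petersen graph has six perfect matchings $M_0,\dots,M_5$. Any two share exactly one edge, and every edge lies in exactly two of them. Write $ij$ for the edge in $M_i\cap M_j$. We use two results from [10, Section 2].

- **(P1)** Add $n_i$ copies of $M_i$ to the Petersen graph, where $\sum n_i=r-3$. The result is an $r$-graph of edge-connectivity $\min\{r,2r-2\mu\}$, where $\mu$ is its largest edge multiplicity.
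- **(P2)** Let one $r$-graph have $t$ parallel edges $uv$, and let another have $r-t$ parallel edges $xy$. Delete these edges and identify $u$ with $x$ and $v$ with $y$. The result is an $r$-graph whose edge-connectivity is the smaller of the two original edge-connectivities.

A *$t$-gadget* is a graph $Q$ with two terminals $x,y$ such that

- adding $r-t$ edges $xy$ gives a $2l$-edge-connected $r$-graph, and
- $Q$ has at most $l-1$ pairwise disjoint perfect matchings.

By (P2), substituting a $t$-gadget for $t$ parallel edges preserves the property of being a $2l$-edge-connected $r$-graph. Since $Q$ has even order, a perfect matching of the new graph covers either both terminals or neither terminal by edges of $Q$. In the first case we say that it *uses* $Q$. Among pairwise disjoint perfect matchings, at most $l-1$ use $Q$.

The following recursion develops the Petersen substitutions of [10, 12].

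**Lemma 6.** *A $t$-gadget exists whenever $l-1\le t\le r-2l+3$.*

*Proof.* For $t=l-1$, take $l-1$ parallel edges. Now let $t\ge l$. Choose $n_0,n_1\ge l-2$ with $n_0+n_1=r-t-1$. Put $n_2=t-2$ and $n_3=n_4=n_5=0$, and form the graph in (P1).

The edge $ij$ has multiplicity $n_i+n_j+1$. Each of $n_0,n_1,n_2$ is at least $l-2$, and at least one of them is absent from this sum. So all multiplicities are at most $r-l$, and the graph is $2l$-edge-connected.

The edges $23,24,25$ have multiplicity $t-1$. Substitute a $(t-1)$-gadget for each of them. Then delete the $r-t$ copies of $01$, and take their ends as the terminals of the resulting graph $Q$.

Each perfect matching of $Q$ projects to one of $M_2,\dots,M_5$. In a family of pairwise disjoint perfect matchings, let $c_i$ be the number that project to $M_i$. The edges $34,35,45$ are simple, so at most one of $c_3,c_4,c_5$ is positive. The family thus has size $c_2+c_j$ for some $j\in\{3,4,5\}$. All its members use the gadget on $2j$, so its size is at most $l-1$. ∎

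Now let $p=\lfloor r/(2l-3)\rfloor\ge2$, and write $r=s_1+\dots+s_p$ with every $s_i\ge2l-3$. Take $p$ internally disjoint paths $a\,u_i\,v_i\,b$. Give $au_i$ and $v_ib$ multiplicity $s_i$, and give $u_iv_i$ multiplicity $r-s_i$.

This graph is bipartite and $r$-regular, so it is an $r$-graph. Its underlying simple graph is 2-edge-connected, and every multiplicity is at least $2l-3\ge l$. Hence it is $2l$-edge-connected. By Lemma 6, we may substitute an $(r-s_i)$-gadget for the edges $u_iv_i$, for every $i$.

A perfect matching of the resulting graph matches $a$ to exactly one $u_i$, so it uses the other $p-1$ gadgets. If there are $k$ pairwise disjoint perfect matchings, then
$$k(p-1)\le p(l-1).$$
This is the bound in Theorem B. When $p\ge l+1$, it gives $k\le l-1$. ∎
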